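\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,url}

\newcommand{\N}{\mathbb{N}}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\flow}{\Rightarrow_w}
\newcommand{\pre}{\mathit{pre}^*}
\newcommand{\post}{\mathit{post}^*}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\init}{\mathit{init}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\done}{\mathit{done}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\Clock}{\mathsf{Clock}}
\newcommand{\capa}{\mathrm{cap}}

\begin{document}
\title{Optimal Pruning for Immediate Observation Petri Nets, and Its Failure for Reconfigurable Broadcast Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Pruning for Immediate Observation Petri Nets}
\institute{}
\maketitle

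\begin{abstract}
We determine how many tokens are needed to answer parameterized questions about immediate observation (IO) Petri nets. Esparza, Raskin and Weil-Kennedy proved that such questions, including the correctness of IO population protocols, are \PSPACE-complete. Their main tool is a Pruning Theorem whose best known overhead is $2n^2$ tokens for a net with $n$ places. We lower the overhead to at most $n$, with a bound that is attained for every nonzero target marking. We then prove that the same bound preserves the limit behaviour of fair runs. This gives a linear cut-off for correctness, which is exactly $n$ for predicates that only test the presence of inputs. Finally, we show that the \PSPACE\ bound does not extend to reconfigurable broadcast networks, a generalization of IO nets for which it had been announced. There, cut-offs can be doubly exponential, and correctness and almost-sure coverability are \EXPSPACE-complete. This also closes the complexity gap for almost-sure reachability in shared-memory protocols left by Bouyer et al.\ in 2016.
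\end{abstract}

\section{Introduction}

This paper is about the number of tokens needed to verify \emph{immediate observation Petri nets} (IO nets). In an IO net a token moves after seeing that another token occupies a given place, and the observed token stays where it is. These nets underlie the immediate observation population protocols of Angluin \textit{et al.}~\cite{AAER07}. A protocol has to work for every number of agents, so its verification concerns infinitely many initial markings of one net.

Esparza, Raskin and Weil-Kennedy~\cite{ERW19} proved that reachability, coverability and liveness remain in \PSPACE\ when the initial markings range over a \emph{cube}, a set given by a lower and an upper bound for each place. They concluded that deciding whether an IO protocol computes a given predicate is \PSPACE-complete. The proofs rest on their Pruning Theorem: if a firing sequence of a net with $n$ places covers a marking $M$, then its first and last markings can be reduced to at most $|M|+n^3$ tokens so that $M$ is still covered. The full version of their paper lowers the overhead to $2n^2$. Later work treats other observation protocols~\cite{EJRW21}, branching nets~\cite{RWE20}, nested reachability expressions~\cite{WK23}, data~\cite{BGKMWW24} and temporal hyperproperties~\cite{WWGS24}. To our knowledge the quadratic overhead has not been improved. For correctness, pruning alternates with complementation, and the resulting bound on a counterexample is a polynomial of higher degree.

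Since the problems are \PSPACE-complete, what can still be improved is the size of the witnesses and the class of systems. For the first question we obtain exact bounds, in terms of
\[
\mu(M)=\sum_{p}\max(M(p),1)\le |M|+n .
\]
We show that $\mu(M)$ tokens suffice in the Pruning Theorem, and that they can be necessary for every $M\neq 0$ (Theorem~\ref{thm:prune}). We then prove a pruning theorem for \emph{fair} firing sequences, with the same bound, which preserves the set of places marked in the limit (Theorem~\ref{thm:fair}). This does not follow from pruning alone, because a smaller population can get stuck where a larger one cannot. It yields a linear cut-off for correctness (Theorem~\ref{thm:main}), and shows that an IO protocol for $x\ge k$ needs exactly $k$ states.

For the second question, the natural candidates are \emph{reconfigurable broadcast networks} (RBN)~\cite{DSTZ12}. They contain IO nets, and share with them the property that an additional agent can always imitate an existing one. RBN are equivalent to asynchronous shared-memory protocols~\cite{BW21}. For the latter, Bouyer \textit{et al.}~\cite{BMRSS16} showed that almost-sure reachability is \PSPACE-hard and in \EXPSPACE, and asked to close the gap. Balasubramanian, Guillou and Weil-Kennedy~\cite{BGW22} stated that the \PSPACE\ results for IO nets extend to RBN, with exponential cut-offs. They later reported a mistake in the proof, found by Waldburger~\cite{Erratum}. We show that the statement itself is false: cut-offs can be doubly exponential, and correctness and almost-sure coverability are \EXPSPACE-complete (Theorem~\ref{thm:rbn}).

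Our proofs use several earlier ideas. Trajectories and histories come from~\cite{ERW19}. We treat a history as a network flow and apply the classical duality between minimum flows and maximum cuts~\cite{FF62}. Flows were applied to a restricted class of IO nets in~\cite{RW20}. Linear cut-offs are known for protocols with disjunctive guards~\cite{EK00,AJK16}. They are obtained by parking one process in each state, which requires an unlimited supply of processes in the initial state, and their notion of fairness is different. Jan\v{c}ar and Val\r{u}\v{s}ek~\cite{JV22} showed that liveness of an IO net depends only on the first $O(n)$ tokens in each place. From their work we borrow the idea of separating strongly connected sets of places with many tokens from those with few.

\section{Preliminaries}

\paragraph{Markings.} Fix a set $P$ of $n$ places. A \emph{marking} is a map $M\colon P\to\N$. We write $M(X)=\sum_{p\in X}M(p)$ and $|M|=M(P)$, and identify a place $p$ with the marking that has a single token, in $p$. Sums, comparisons, minima and maxima are componentwise; thus $\min(M,1)$ has one token in each place marked by $M$. We put $[A,B]=\{M\mid A\le M\le B\}$ and
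\[
\mu(L,L')=\sum_{p\in P}\max\big(L(p),L'(p),1\big),\qquad \mu(L)=\mu(L,0).
\]

\paragraph{IO nets.} An \emph{IO net} has transitions of the form $t=(s,o)\mapsto(d,o)$, where the places $s,o,d$ need not be distinct. Such a transition is \emph{enabled} at $M$ if $M\ge s+o$, and firing it leads to $M-s+d$. We write $A\xrightarrow{w}B$ if the sequence of transitions $w$ leads from $A$ to $B$, and $A\reach B$ if some sequence does. Firing is \emph{monotonic}: $A\xrightarrow{w}B$ implies $A+E\xrightarrow{w}B+E$. The sets of predecessors and successors of a set $\mathcal S$ under $\reach$ are $\pre(\mathcal S)$ and $\post(\mathcal S)$. A transition is \emph{dead} at $M$ if no marking reachable from $M$ enables it. A marking is \emph{live} if it cannot reach a marking at which some transition is dead.

\paragraph{Cubes.} For $L\colon P\to\N$ and $U\colon P\to\N\cup\{\infty\}$, the \emph{cube} $(L,U)$ is the set of markings $M$ with $L\le M\le U$. Its \emph{$L$-norm} is $|L|$, and its \emph{$U$-norm} is the sum of the finite values of $U$. A \emph{counting set} is a finite union of cubes. Bounds may be written in binary.

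\paragraph{Bottom components and protocols.} A \emph{bottom component} is a nonempty set $\B$ of mutually reachable markings that is closed under firing. Its \emph{support} $\supp(\B)$ is the set of places marked by some marking of $\B$. Firing preserves the number of tokens, so every marking can reach a bottom component.

An \emph{IO protocol} is an IO net with a set of input places and an output function $O\colon P\to\{0,1\}$. An \emph{input} is a marking of size at least $2$ that marks only input places. The protocol \emph{fails} on an input $A$ for a predicate $\varphi$ if $A$ can reach a bottom component whose support contains a place of output $1-\varphi(A)$. It \emph{computes} $\varphi$ if it fails on no input. This is equivalent to the definition by fair firing sequences in~\cite{ERW19}: a fair sequence enters a bottom component and visits all of its markings, infinitely often unless it stops, and every reachable bottom component arises in this way.

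The \emph{correctness problem} asks whether a given protocol computes a predicate given as a union of cubes. Such a predicate has a \emph{threshold}: a marking $\kappa$, zero outside the input places, such that $\varphi(A)$ depends only on $\min(A,\kappa)$. For an input place $p$, one can take the maximum of the numbers $L(p)$ and of the finite numbers $U(p)+1$ over the given cubes.

\section{The Optimal Pruning Theorem}

We first state the theorem and show that it cannot be improved. The proof is in Section~\ref{sec:pruneproof}.

\begin{theorem}[Optimal Pruning Theorem]\label{thm:prune}
Let $A\reach B$ in an IO net, and let $L\le A$ and $L'\le B$. There is a marking $A'\in[L,A]$ with $|A'|\le\mu(L,L')$ such that every marking of $[A',A]$ can reach a marking of $[L',B]$.
\end{theorem}

The case $L=0$, $L'=M$ gives the Pruning Theorem of~\cite{ERW19}, with the overhead $n^3$ replaced by the number of places that $M$ leaves empty.

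\begin{example}\label{ex:chain}
The bound $\mu(M)$ is attained for every $M\ne0$. This is clear if $M$ marks all places. Otherwise, let $q_1,\dots,q_r$ be the places it leaves empty. Take the transitions $(q_i,q_i)\mapsto(q_{i+1},q_i)$ for $i<r$, and $(q_r,q_r)\mapsto(p,q_r)$ for each $p$ marked by $M$. Starting with tokens in $q_1$ only, a sequence covering $M$ must mark every $q_i$, and a marked $q_i$ is never emptied. So $M$ is coverable from $k\cdot q_1$ exactly when $k\ge|M|+r=\mu(M)$.
\end{example}

\subsection{Histories as Flows}

Let $w=t_1\cdots t_m$, with $t_i=(s_i,o_i)\mapsto(d_i,o_i)$. The network $G_w$ has a source $\sigma$, a sink $\tau$, and vertices $(p,i)$ for $p\in P$ and $0\le i\le m$. Its \emph{inner arcs} are the \emph{horizontal} arcs $(p,i-1)\to(p,i)$ and, for each $i$, one further \emph{diagonal} arc $(s_i,i-1)\to(d_i,i)$. It also has the arcs $\sigma\to(p,0)$ and $(p,m)\to\tau$. The horizontal arcs $(o_i,i-1)\to(o_i,i)$ have \emph{demand} $1$, and all other arcs have demand $0$.

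\begin{definition}
A \emph{flow} over $w$ assigns to each arc of $G_w$ a natural number not smaller than its demand, and is conserved at each vertex $(p,i)$. It goes \emph{from $A$ to $B$} if it assigns $A(p)$ to $\sigma\to(p,0)$ and $B(p)$ to $(p,m)\to\tau$, for every $p$. We write $A\flow B$ if such a flow exists.
\end{definition}

Since $G_w$ is acyclic, a flow is a sum of paths from $\sigma$ to $\tau$. These paths are the trajectories of the tokens, in the terminology of~\cite{ERW19}. Adding any such path to a flow gives a flow.

\begin{lemma}\label{lem:flow}
If $A\xrightarrow{w}B$ then $A\flow B$. If $A\flow B$ then $A\reach B$.
\end{lemma}
\begin{proof}
Given $A=M_0\xrightarrow{t_1}\cdots\xrightarrow{t_m}M_m=B$, put $1$ on each diagonal arc, and put $M_{i-1}-s_i\ge o_i$ on the horizontal arcs of step $i$.

Conversely, given a flow, let $M_i(p)$ be the amount passing through $(p,i)$, and $k_i$ the amount on the $i$-th diagonal arc. Then $M_{i-1}\ge k_is_i+o_i$ and $M_i=M_{i-1}-k_is_i+k_id_i$. So firing $t_i$ exactly $k_i$ times leads from $M_{i-1}$ to $M_i$. \qed
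\end{proof}

The \emph{residual graph} of a flow has the vertices $(p,i)$. It contains every inner arc, and the reverse of every inner arc on which the flow exceeds the demand. To \emph{push} along a simple residual path is to add $1$ on the arcs it uses forwards and subtract $1$ on those it uses backwards. Consider a flow from $A$ to $B$ with $B(p)>0$. Pushing along a path from $(p,m)$ to $(q,m)$, and adjusting the arcs into $\tau$, gives a flow from $A$ to $B-p+q$. Similarly, if $A(q)>0$, a path from $(p,m)$ to $(q,0)$ gives a flow from $A-q$ to $B-p$.

For a set $X$ of vertices, let $X_i=\{p\mid(p,i)\in X\}$.

\begin{lemma}\label{lem:cut}
Let $X$ be closed under the arcs of the residual graph of a flow from $A$ to $B$. Then $X_0\subseteq\dots\subseteq X_m$ and
$B(X_m)\le A(X_0)+|X_m\setminus X_0|$.
\end{lemma}
\begin{proof}
No inner arc leaves $X$, and the horizontal arcs then give the inclusions. Every inner arc entering $X$ carries exactly its demand, since otherwise its reverse would leave $X$. Only horizontal arcs have positive demand. Exactly one horizontal arc enters $X$ for each $p\in X_m\setminus X_0$, and none for other places. So the inner arcs bring at most $|X_m\setminus X_0|$ units into $X$, and the claim follows by conservation. \qed
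\end{proof}

\subsection{Proof of the Optimal Pruning Theorem}\label{sec:pruneproof}

\begin{lemma}\label{lem:min}
Let $A\flow B$, $L\le A$ and $L'\le B$. There are $A'\in[L,A]$ and $B'\in[L',B]$ with $A'\flow B'$ and $|A'|\le\mu(L,L')$.
\end{lemma}
\begin{proof}
Choose $A'\in[L,A]$ and $B'\in[L',B]$ with $A'\flow B'$ and $|A'|$ minimal, and fix a flow between them. Let $X$ be the set of vertices reachable in its residual graph from the vertices $(p,m)$ with $B'(p)>L'(p)$. Then $B'=L'$ outside $X_m$. Moreover $A'=L$ on $X_0$, since otherwise a push would give a smaller flow within the bounds. By Lemma~\ref{lem:cut},
\[
|A'|=|B'|\le L(X_0)+|X_m\setminus X_0|+L'(P\setminus X_m)\le\mu(L,L'),
\]
because the sets $X_0$, $X_m\setminus X_0$ and $P\setminus X_m$ partition $P$. \qed
\end{proof}

\begin{lemma}\label{lem:between}
Let $A\flow B$ and $A'\flow B'$, with $A'\le A$ and $B'\le B$. For every $A''\in[A',A]$ there is $B''\in[B',B]$ with $A''\flow B''$.
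\end{lemma}
\begin{proof}
Let $f$ and $f'$ be the two flows. Give each arc the weight $|f-f'|$, and reverse it if $f<f'$ on it. The weights are conserved at each $(p,i)$, and no arc points into $\sigma$ or out of $\tau$. So they decompose into unit cycles and unit paths from $\sigma$ to $\tau$. Exactly $A(p)-A'(p)$ of the paths start with $\sigma\to(p,0)$. For each $p$, add $A''(p)-A'(p)$ of these paths to $f'$, counting reversed arcs negatively. On every arc the result lies between $f'$ and $f$, so it is a flow from $A''$ to a marking of $[B',B]$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:prune}]
By Lemma~\ref{lem:flow}, $A\flow B$ for some $w$. Take $A'$ and $B'$ from Lemma~\ref{lem:min}, and apply Lemmas~\ref{lem:between} and~\ref{lem:flow}. \qed
\end{proof}

\section{Counting Sets and Cube Problems}

It is shown in~\cite{ERW19} that $\pre$ and $\post$ preserve counting sets and add at most $n^3$ to the $L$-norm. We obtain the following bound, which is attained in Example~\ref{ex:chain} by the cube of markings that cover $M$.

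\begin{theorem}\label{thm:closure}
For every cube $(L,U)$ of an IO net, the sets $\pre(L,U)$ and $\post(L,U)$ are finite unions of cubes with $L$-norm at most $\mu(L)$ and $U$-norm at most that of $(L,U)$.
\end{theorem}
\begin{proof}
Reversing the transitions gives an IO net, so it suffices to treat $\pre$. Only finitely many cubes satisfy the norm bounds. We show that each $A\in\pre(L,U)$ lies in such a cube contained in $\pre(L,U)$.

Let $A\flow B\in(L,U)$. Lemma~\ref{lem:min} gives $A'\le A$ and $B'\in[L,B]$ with $A'\flow B'$ and $|A'|\le\mu(L)$. Put $U'(p)=\infty$ if $G_w$ has a path from $(p,0)$ to some $(q,m)$ with $U(q)=\infty$, and $U'(p)=A(p)$ otherwise. Then $A\in(A',U')$. In the flow from $A$ to $B$, all paths that start in places with $U'(p)<\infty$ end in places with $U(q)<\infty$. This gives the bound on the $U$-norm.

Let $C\in(A',U')$. By Lemma~\ref{lem:between} there is a flow from $\min(C,A)$ to a marking of $[B',B]$. The remaining tokens of $C$ lie in places with $U'(p)=\infty$. For each of them, add a path that ends in a place with $U(q)=\infty$. The result is a flow from $C$ to a marking of $(L,U)$. \qed
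\end{proof}

\begin{corollary}\label{cor:cube}
If some marking of $(L,U)$ can reach (cover) a marking of $(L',U')$, then some marking of $(L,U)$ of size at most $\mu(L,L')$ can. If $(L,U)$ contains a marking that is not live, it contains one of size at most $\mu(L)$.
\end{corollary}
\begin{proof}
The first claim is immediate from Theorem~\ref{thm:prune}. For the second, let $A\in(L,U)$ reach a marking $B$ at which some transition is dead, and apply the theorem with $L'=0$. By monotonicity, the transition is dead at every marking below $B$. \qed
\end{proof}

There are $\binom{k+n}{n}$ markings of size at most $k$. So when the lower bounds have size $O(n)$, the three cube problems can be solved by exploring $2^{O(n)}$ markings. With a quadratic overhead the same count is $2^{\Theta(n\log n)}$.

\section{Pruning Fair Firing Sequences}

Correctness depends on the bottom components that an input can reach. We show that their supports can be preserved at no further cost in tokens.

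\begin{theorem}[Fair Pruning Theorem]\label{thm:fair}
Let $A$ be a marking of an IO net that can reach a bottom component $\B$, and let $L\le A$. There is a marking $A'\in[L,A]$ with $|A'|\le\mu(L)$ such that every marking of $[A',A]$ can reach a bottom component with support $\supp(\B)$.
\end{theorem}

\begin{example}\label{ex:fair}
The bound is attained for every $L$. Suppose that $L$ leaves the places $q_1,\dots,q_r$ empty, with $r\ge1$, and take only the transitions $(q_i,q_i)\mapsto(q_{i+1},q_i)$. The marking $A=L+r\cdot q_1$ has size $\mu(L)$ and reaches a deadlock that marks $q_r$. No other marking of $[L,A]$ can ever mark $q_r$.
\end{example}

\subsection{Blocks}

Let $\B$ be a bottom component. Form a graph on $\supp(\B)$, with an edge $s\to d$ for each transition $(s,o)\mapsto(d,o)$ enabled somewhere in $\B$. Each such transition occurs in a firing sequence from some marking back to itself. In that sequence every place is entered as often as it is left, so every edge lies on a cycle. The connected components of the graph are therefore strongly connected. We call them the \emph{blocks} of $\B$. All markings of $\B$ have the same number of tokens in a block $K$, and we denote it by $\B(K)$.

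The next lemma lets us spread out the tokens of one block without disturbing the others.

\begin{lemma}\label{lem:spread}
Let $D\in\B$, let $K$ be a block of $\B$, and let $U\colon K\to\N$ satisfy $U\ge1$ and $U(K)\ge\B(K)$. There is $D'\in\B$ with $D'=D$ outside $K$ and $D'\le U$ on $K$. In particular, if $U(K)=\B(K)$ then $D'=U$ on $K$.
\end{lemma}
\begin{proof}
Let $u$ be a firing sequence from $D$ to $D$ containing every transition enabled in $\B$. Let $w=u^n$, of length $m$. In $G_w$, no inner arc joins a place of $K$ to a place outside $K$. Further, for all $p,q\in K$ there is a path from $(p,0)$ to $(q,m)$: follow a simple path of the block, using one copy of $u$ for each edge.

We have $D\flow D$. Among the flows over $w$ from $D$ to a marking $D'$ that equals $D$ outside $K$, choose one minimizing $\sum_{p\in K}\max(D'(p)-U(p),0)$. By Lemma~\ref{lem:flow}, $D'\in\B$.

Suppose that $D'(p)>U(p)$ for some $p\in K$. Let $X$ be the set of vertices reachable from $(p,m)$ in the residual graph, so that $X_m\subseteq K$. Every $q\in X_m$ has $D'(q)\ge U(q)$, since otherwise a push from $(p,m)$ to $(q,m)$ would decrease the sum. Hence $D'(X_m)>U(X_m)$. If $X_0=\emptyset$, Lemma~\ref{lem:cut} gives $D'(X_m)\le|X_m|\le U(X_m)$. If $X_0\ne\emptyset$, then $X_m=K$, and $D'(K)=\B(K)\le U(K)$. Both cases are contradictory. \qed
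\end{proof}

Call $B\in\B$ \emph{even} if, on each block, either $B\le1$ or $B\ge1$. Every bottom component has an even marking. To obtain one, apply Lemma~\ref{lem:spread} to each block $K$ in turn, with $U=1$ if $\B(K)\le|K|$, and with $U(K)=\B(K)$ otherwise.

\subsection{Proof of the Fair Pruning Theorem}

\begin{lemma}\label{lem:thin}
Let $B\in\B$ be even, and let $\min(B,1)\le B'\le B$. Every bottom component $\B'$ reachable from $B'$ satisfies $\supp(\B')=\supp(\B)$.
\end{lemma}
\begin{proof}
Let $E=B-B'$. By monotonicity, $D+E\in\B$ for every $D$ reachable from $B'$. So $\supp(\B')\subseteq\supp(\B)$, firing sequences from $B'$ move tokens only within blocks of $\B$, and each block of $\B'$ lies in a block of $\B$.

Let $\mathcal K$ be the set of blocks $K$ of $\B$ with $E(K)>0$. For $K\in\mathcal K$, some place of $K$ has at least two tokens in $B$. As $B$ is even, $B\ge1$ on $K$, and so $B'\ge1$ on $K$. The blocks of $\B'$ inside $K$ therefore hold at least $|K|$ tokens in total. This leaves two cases.
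\begin{itemize}
\item[(a)] Some block $K'\subseteq K$ of $\B'$ has $\B'(K')>|K'|$. Put $W_K=K'$.
\item[(b)] The blocks $K'\subseteq K$ of $\B'$ cover $K$, and each has $\B'(K')=|K'|$. Put $W_K=K$.
\end{itemize}
Let $W=\bigcup_{K\in\mathcal K}W_K$. It is a union of blocks of $\B'$, each with at least as many tokens as places. Let $\mathcal G$ be the set of markings of $\B$ that agree outside $W$ with some marking of $\B'$. We show that $\mathcal G$ is nonempty and closed under firing. Then $\mathcal G=\B$, and since $W\subseteq\supp(\B')$, we get $\supp(\B)\subseteq\supp(\B')$.

\smallskip\noindent\emph{$\mathcal G$ is nonempty.} Take a firing sequence from $B'$ to some $D\in\B'$, and decompose its flow into paths. For each $K\in\mathcal K$, choose a path that ends in $W_K$. It starts in a place $p_K\in K$. The marking
\[
\widetilde B=B'+\sum_{K\in\mathcal K}E(K)\cdot p_K
\]
agrees with $B$ outside the blocks of $\mathcal K$. On each $K\in\mathcal K$ it marks all places and has $\B(K)$ tokens. So $\widetilde B\in\B$ by Lemma~\ref{lem:spread}. Adding $E(K)$ copies of each chosen path shows that $\widetilde B$ reaches a marking that agrees with $D$ outside $W$.

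\smallskip\noindent\emph{$\mathcal G$ is closed under firing.} Let $G\in\B$ agree with $D\in\B'$ outside $W$, and let $t=(s,o)\mapsto(d,o)$ be enabled at $G$. If $s$ lies in a set $W_K$ of type (b), then $d\in K=W_K$, and firing $t$ changes nothing outside $W$.

Otherwise, apply Lemma~\ref{lem:spread} to the blocks of $\B'$ in $W$. It lets us assume that $D$ marks every place of $W$, and that $D(s)\ge2$ if $s\in W$, since $s$ then lies in a set of type (a). Now $t$ is enabled at $D$. Firing $t$ at both $G$ and $D$ gives markings of $\B$ and $\B'$ that agree outside $W$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:fair}]
Let $B\in\B$ be even. Apply Theorem~\ref{thm:prune} to $A\reach B$ with the lower bounds $L$ and $L'=\min(B,1)$. Since $L'\le1$, we have $\mu(L,L')=\mu(L)$. Every marking of $[A',A]$ reaches some $B'\in[L',B]$, and Lemma~\ref{lem:thin} applies to $B'$. \qed
\end{proof}

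\section{Application: A Linear Cut-off for Correctness of IO Protocols}

\begin{theorem}\label{thm:main}
Consider an IO protocol with $n\ge2$ places and a predicate $\varphi$ with threshold $\kappa$. If the protocol does not compute $\varphi$, then it fails on an input of size at most $\mu(\kappa)\le n+|\kappa|$. Correctness can be decided in polynomial space, and also in time $\binom{\mu(\kappa)+n}{n}$ times a polynomial in the size of the instance.
\end{theorem}
\begin{proof}
Suppose that the protocol fails on $A$, as witnessed by $\B$. Apply Theorem~\ref{thm:fair} with $L=\min(A,\kappa)$. Choose $A''\in[A',A]$ of size $\max(|A'|,2)\le\mu(\kappa)$. It is an input with $\min(A'',\kappa)=\min(A,\kappa)$, so $\varphi(A'')=\varphi(A)$. It reaches a bottom component with support $\supp(\B)$, so the protocol fails on it.

It thus suffices to examine the reachability graph on the markings of size at most $\mu(\kappa)$. Computing its strongly connected components gives the time bound. Its vertices have polynomial length, so Savitch's theorem gives the space bound. \qed
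\end{proof}

If $\varphi$ depends only on which input places are marked, the cut-off is $n$ and the running time is $4^n$ times a polynomial. This cut-off is attained. Take the net of Example~\ref{ex:fair} with $L=0$, make $q_1$ the only input place, and give output $1$ to $q_n$ alone. For the constant predicate $0$, the smallest input on which this protocol fails has size $n$.

\begin{corollary}
For $k\ge3$, the smallest IO protocol computing $x\ge k$ has exactly $k$ places.
\end{corollary}
\begin{proof}
The input of size $k$ reaches a bottom component whose support has output $1$. By Theorem~\ref{thm:fair} with $L=0$, so does an input of size at most $\max(n,2)$. Hence $n\ge k$. The standard protocol with transitions $(q_i,q_i)\mapsto(q_{i+1},q_i)$ and $(q_i,q_k)\mapsto(q_k,q_k)$ for $i<k$, input place $q_1$, and output $1$ at $q_k$ alone, has $k$ places. \qed
\end{proof}

The same lower bound was recently proved for a different class, the robust population protocols~\cite{CEFGPR26}.

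\begin{remark}\label{rem:ws}
A protocol is \emph{well specified} if it computes some predicate. If it is not, then some input reaches two bottom components, possibly equal, whose supports together contain both outputs. Apply Theorem~\ref{thm:fair} with $L=0$ to each, and take the maximum of the two markings, adding a token if its size is below $2$. This gives such an input of size at most $2n$. The example above shows that size $n$ can be necessary.
\end{remark}

\section{Correctness of RBN Protocols Is \EXPSPACE-complete}

A \emph{reconfigurable broadcast network} has a finite set $Q$ of states, and transitions $p\xrightarrow{!a}q$ and $p\xrightarrow{?a}q$, where $a$ is a message. A \emph{configuration} assigns a number of agents to each state. In one step, one agent takes a transition labelled $!a$, and any set of other agents, possibly empty, take transitions labelled $?a$. An IO net becomes an RBN with the same reachability relation if each transition $(s,o)\mapsto(d,o)$ is replaced by $o\xrightarrow{!o}o$ and $s\xrightarrow{?o}d$. \emph{RBN protocols}~\cite{BGW22} and their correctness problem are defined as for IO nets.

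Given states $\init$ and $\fin$, say that $k$ agents \emph{succeed} if every configuration reachable from $k\cdot\init$ can cover $\fin$. The \emph{almost-sure coverability problem} asks whether $k$ agents succeed for all large $k$. It is known that success is eventually constant in $k$, and that the problem is in \EXPSPACE, both for shared-memory protocols~\cite{BMRSS16} and for RBN~\cite{BW21}.

\begin{theorem}\label{thm:rbn}
\begin{enumerate}
\item The correctness problem for RBN protocols is \EXPSPACE-complete. It is hard already for one input state and the constant predicate~$1$.
\item Almost-sure coverability is \EXPSPACE-complete, both for RBN and for shared-memory protocols.
\item For each $\ell\ge2$ there is an RBN protocol with $O(\ell^3)$ states and one input state that, for the constant predicate $1$, fails on all sufficiently large inputs, but on no input of size at most $2^{2^{\ell-2}}$.
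\end{enumerate}
\end{theorem}

As $\PSPACE\ne\EXPSPACE$, this refutes both parts of Theorem~6 of~\cite{BGW22}.

The obstacle to a lower bound is that a broadcast can move any number of agents at once, so a counter cannot simply be incremented by one. We get around it with a clock. If certain groups of agents are not too large, the clock cannot stop before a doubly exponential number of ticks. If one of them is too large, the network can detect this and cover $\fin$.

\subsection{Pools and Clocks}

Let $h_0=1$ and $h_j=h_{j-1}(h_{j-1}+1)$. The numbers $h_j+1=2,3,7,43,\dots$ form Sylvester's sequence. For $j\ge1$ we have $h_j\ge2^{2^{j-1}}$. Since $1/(h_{i-1}+1)=1/h_{i-1}-1/h_i$, we also have
\begin{equation}\label{eq:syl}
\sum_{i=1}^{j}\frac1{h_{i-1}+1}=1-\frac1{h_j},
\end{equation}
and each denominator on the left divides $h_j$.

A \emph{pool} $r$ consists of two states and two transitions,
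\[
\mathit{off}_r\xrightarrow{?\mathit{load}_r}\mathit{on}_r
\qquad\text{and}\qquad
\mathit{on}_r\xrightarrow{!\mathit{ping}_r}\mathit{off}_r .
\]
We write $|r|$ for the number of agents in these states. Each pool has a \emph{level} $\lambda(r)$ and a \emph{capacity} $\capa(r)=h_{\lambda(r)}+1$. We use pools $r_1,\dots,r_\ell$, where $r_i$ has level $i-1$.

An agent called the \emph{leader} runs a finite-state program. The instruction $\load(r)$ broadcasts $\mathit{load}_r$, and $\wait(r)$ receives $\mathit{ping}_r$. Internal moves broadcast a message that no transition receives. Assume for now that there is one leader and that the pool sizes are fixed. Then \emph{between one $\load(r)$ and the next, the leader completes $\wait(r)$ at most $|r|$ times}. It can complete exactly $|r|$ of them, if the load reaches the whole pool and no ping is missed.

Let $0\le j\le\ell$, and let $\beta$ be a program that does not use $r_1,\dots,r_j$. The program $\Clock_j(\beta)$ is as follows.
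\begin{quote}
$\load(r_1);\ \dots;\ \load(r_j);\ c:=j$\\
\textbf{repeat}\\
\hspace*{1.5em}\textbf{for} $i=1,\dots,j$ \textbf{do} \big(\,\textbf{optionally} $(\load(r_i);\ c:=c+1)$; \ $\wait(r_i)$\,\big)\\
\hspace*{1.5em}$\beta$; \ $c:=c-1$\\
\textbf{until} $c=-1$
\end{quote}
The variable $c$ ranges over $\{-1,\dots,j\}$ and is stored in the leader's state; the option is unavailable when $c=j$. For $\beta$ of constant size the program has $O(j^2+1)$ states. One iteration of the outer loop is a \emph{tick}.

\begin{lemma}\label{lem:clock}
\begin{enumerate}
\item[(a)] If $|r_i|\le\capa(r_i)$ for all $i\le j$, every terminating execution of $\Clock_j(\beta)$ has at least $h_j$ ticks.
\item[(b)] If $|r_i|\le\capa(r_i)$ for all $i\le j$, and some execution of $\Clock_\ell$ terminates, then $|r_i|=\capa(r_i)$ for all $i\le j$.
\item[(c)] If $|r_i|=\capa(r_i)$ for all $i\le j$, then $\Clock_j(\beta)$ can terminate after exactly $h_j$ ticks, provided that $\beta$ can be executed in each of them.
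\end{enumerate}
\end{lemma}
\begin{proof}
The value of $c$ is the number of loads of $r_1,\dots,r_j$ minus the number of completed ticks. So a terminating execution with $T$ ticks has $T-1$ such loads. It loads $r_i$ at the start and waits for it $T$ times, so it loads $r_i$ at least $T/|r_i|$ times. Hence
\begin{equation}\label{eq:rate}
\sum_{i=1}^{j}\frac1{|r_i|}\le1-\frac1T .
\end{equation}
Together with~\eqref{eq:syl}, this gives (a).

For (b), use induction on $i\le j$. If $r_1,\dots,r_{i-1}$ are at capacity, then~\eqref{eq:syl} and inequality~\eqref{eq:rate} for $\Clock_\ell$ give $1/|r_i|<1/h_{i-1}$. So $|r_i|\ge\capa(r_i)$.

For (c), let every load reach the whole pool, and reload $r_i$ just when it is exhausted. By the end of tick $t$ it has been loaded $\lceil t/|r_i|\rceil$ times, so at that point $c=\sum_i\lceil t/|r_i|\rceil-t$. By~\eqref{eq:syl} this is at least $-t/h_j$, which exceeds $-1$ for $t<h_j$. For $t=h_j$ all the quotients are integers, and $c=-1$. Finally, $\lceil t/|r_i|\rceil\le 1+(t-1)/|r_i|$, so during tick $t$ we have $c\le j-(t-1)/h_j\le j$. Thus all these loads are permitted. \qed
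\end{proof}

\subsection{The Reduction}

Let $V$ be a finite automaton with counters over $\N$, initially zero. Each transition increments or decrements one counter, and a counter at zero cannot be decremented. Deciding whether $V$ can reach its final state is \EXPSPACE-hard~\cite{Lip76}. If it can, then it can do so in at most $2^{2^{\pi(|V|)}}$ steps, for a fixed polynomial $\pi$~\cite{Rac78}. So we can choose $\ell$, polynomial in $|V|$, such that only runs with all counters at most $h_\ell$ need be considered.

The network has the pools $r_1,\dots,r_\ell$, and a pool $x$ of level $\ell$ for each counter $x$. The leader's program has two phases.

\paragraph{Simulation.} The leader runs $\Clock_\ell$ with an empty body, and then follows transitions of $V$ from its initial state. For a decrement of $x$ it executes $\wait(x)$. For an increment of $x$ it executes
\[
\Clock_\ell\big(\textbf{optionally}\ \load(x);\ \wait(x)\big),
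\]
using a flag to allow at most one $\load(x)$ during this call. From the final state of $V$ it moves to a state $\done$, which begins the second phase.

\paragraph{Audit.} In $\done$, the leader may choose any pool $r$, execute
\[
\load(r);\quad \Clock_{\lambda(r)}\big(\wait(r)\big);\quad \wait(r);\quad \wait(r),
\]
and then move to $\fin$. From each state of this program it may also return to $\done$.

\medskip
There are two more states, $\init$ and $\mathit{idle}$, and the following further transitions.
\begin{enumerate}
\item[(T1)] An agent in $\init$ can broadcast $\mathit{start}$ and enter the first state of the leader. On receiving $\mathit{start}$, an agent in $\init$ can move to $\mathit{idle}$ or to any state $\mathit{off}_r$.
\item[(T2)] From $\init$, and from each state of the simulation phase, there is an internal move to $\fin$.
\item[(T3)] $\done\xrightarrow{!\mathit{hello}}\done$ and $\done\xrightarrow{?\mathit{hello}}\fin$.
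\item[(T4)] $\fin\xrightarrow{!\mathit{win}}\fin$, and $q\xrightarrow{?\mathit{win}}\fin$ for every state $q$.
\end{enumerate}
This RBN can be constructed in polynomial time. No agent ever leaves $\fin$.

\begin{lemma}\label{lem:reduction}
If $V$ can reach its final state, then $k$ agents do not succeed for any $k>\sum_r\capa(r)$. Conversely, if $k\ge1$ agents do not succeed, then $V$ can reach its final state and $k>\sum_{i\le\ell}\capa(r_i)$.
\end{lemma}
\begin{proof}
Suppose that $V$ reaches its final state with all counters at most $h_\ell$. One agent broadcasts $\mathit{start}$. Of the others, $\capa(r)$ join each pool $r$, and the rest move to $\mathit{idle}$. By Lemma~\ref{lem:clock}(c) the leader can complete the first clock. It then follows the run of $V$, keeping the number of agents in $\mathit{on}_x$ equal to the value of $x$. For decrements this is clear. To increment from $v<h_\ell$, it runs the clock for $h_\ell$ ticks and loads $x$ in tick $v+1$. The first $v$ ticks use the agents already in $\mathit{on}_x$. The other ticks use $h_\ell-v$ of the $h_\ell+1$ loaded agents, which leaves $v+1$.

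The leader thus reaches $\done$. From here $\fin$ can only be covered by completing an audit. By Lemma~\ref{lem:clock}(a), an audit of $r$ needs at least $h_{\lambda(r)}+2>|r|$ executions of $\wait(r)$ after a single load. This is impossible, so $k$ agents do not succeed.

Conversely, let $C$ be reachable from $k\cdot\init$ and unable to cover $\fin$. No agent entered $\fin$ on the way to $C$. By (T2), $C$ has no agent in $\init$ and no leader in the simulation phase. So $\mathit{start}$ has been broadcast, and $C$ has a leader. It has only one, since two leaders could return to $\done$ and use (T3). Thus $\mathit{start}$ was broadcast exactly once, the pool sizes have been fixed since then, and the leader has completed the simulation phase.

Suppose that some pool exceeds its capacity, and choose such a pool $r$ of least level $j$. By Lemma~\ref{lem:clock}(b), the pools $r_1,\dots,r_j$ are exactly at capacity. Since $|r|\ge h_j+2$, Lemma~\ref{lem:clock}(c) lets the leader return to $\done$ and complete an audit of $r$, a contradiction. So no pool exceeds its capacity. By Lemma~\ref{lem:clock}(b) again, all $r_i$ are at capacity, which gives the bound on $k$.

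Consider the sequence of transitions of $V$ followed by the leader. We claim that between transitions, the number of agents in $\mathit{on}_x$ is at most the number of increments of $x$ so far minus the number of its decrements. Initially both are zero. The number in $\mathit{on}_x$ can only grow through a $\load(x)$, and each decrement lowers it by at least one. Suppose that an increment starts with $v$ agents in $\mathit{on}_x$ and executes $\load(x)$. By Lemma~\ref{lem:clock}(a) it executes $\wait(x)$ at least $h_\ell$ times, at most $v$ of them before the load. So it ends with at most $(h_\ell+1)-(h_\ell-v)=v+1$ agents in $\mathit{on}_x$. This proves the claim. No counter therefore becomes negative, and the sequence is a run of $V$ to its final state. \qed
\end{proof}

\subsection{The Upper Bound for Correctness}

The upper bound follows the method of Rackoff~\cite{Rac78}, which is applied in a similar way in~\cite{BMRSS16,WWGS24}. Let $n=|Q|$. A set of configurations has \emph{threshold} $\theta\in\N$ if membership of $C$ depends only on $\min(C,\theta)$.

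\begin{lemma}\label{lem:upper}
There is $\Delta=2^{2^{O(n^2\log n)}}$ such that, if $\mathcal S$ has threshold $\theta\ge\Delta$, then $\pre(\mathcal S)$ has threshold $n\theta$.
\end{lemma}
\begin{proof}
In a run, an agent has \emph{type} $(p,q)$ if it starts in $p$ and ends in $q$. The \emph{profile} of the run is the matrix $\Theta$ counting the agents of each type. A new agent can imitate any move of another agent, by receiving the same message or by repeating the broadcast with no receivers. So increasing a nonzero entry of a profile gives a profile.

Let $\Delta_0=0$, $\Delta_{j+1}=(2n^2+1)(\Delta_j+1)^{n^3}$, and $\Delta=\Delta_{n^2+1}$. We claim that for every profile $\Theta$ there is a profile $\Theta'\le\min(\Theta,\Delta)$ with the same nonzero positions. Choose $j\le n^2$ such that no entry of $\Theta$ lies in $(\Delta_j,\Delta_{j+1}]$. Call a type, and its agents, \emph{rare} if its entry is at most $\Delta_j$, and \emph{common} otherwise. Call a step \emph{critical} if, for some $p,q$, it is the first in which an agent starting in $p$ enters $q$, or the last in which an agent ending in $q$ leaves $p$. There are at most $2n^2$ critical steps.

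Count the rare agents by type and current state; there are at most $(\Delta_j+1)^{n^3}$ such count vectors. Within each stretch of noncritical steps, remove the factors that start and end with the same vector. Fewer than $\Delta_{j+1}$ steps remain. Now delete the common agents. The rare agents can follow the remaining steps, provided that we supply the broadcasts of the deleted agents.

Suppose that a deleted agent of type $(p,q)$ took $u\xrightarrow{!a}u'$ in a remaining step. A new agent can get from $p$ to $u$ by imitating moves of earlier critical steps. Indeed, if $u\ne p$, the first entry into $u$ by an agent starting in $p$ is a critical step, and induction on time applies to the state it came from. The new agent then makes the broadcast, and by the symmetric argument gets from $u'$ to $q$ using later critical steps. In the same way, add one more agent of each common type. Each common type now has between $1$ and $\Delta_{j+1}$ agents, which proves the claim.

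Let $C$ reach $\mathcal S$ with profile $\Theta$, and let $\min(\widetilde C,n\theta)=\min(C,n\theta)$. For each $p$ with $C(p)\ge n\theta$, row $p$ has an entry of at least $\theta$. Cap the entries of this row at $\theta$, and raise that entry until the row sums to $\widetilde C(p)$. The resulting matrix $\widetilde\Theta$ satisfies $\min(\widetilde\Theta,\theta)=\min(\Theta,\theta)$. So it dominates $\Theta'$ and has the same nonzero positions, and hence is a profile. Its column sums agree with those of $\Theta$ when capped at $\theta$. Therefore $\widetilde C\in\pre(\mathcal S)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:rbn}]
By Lemma~\ref{lem:reduction}, $k$ agents succeed for every $k\ge1$ if $V$ cannot reach its final state, and for no sufficiently large $k$ otherwise. So almost-sure coverability is \EXPSPACE-hard for RBN. The polynomial-time translation of~\cite[Sections 4.1 and 5.3]{BW21} from RBN to shared-memory protocols preserves, for each $k$, whether $k$ agents succeed. With the known upper bounds, this proves item~2.

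Make $\init$ the only input state, and give output $1$ to $\fin$ alone. If $k$ agents succeed, then by (T4) the only bottom component reachable from $k\cdot\init$ is $\{k\cdot\fin\}$. Otherwise some reachable bottom component never marks $\fin$. So for the constant predicate $1$, the protocol fails on $k\cdot\init$ exactly when $k$ agents do not succeed. This gives the lower bound of item~1.

For item~3, let $V$ have no counters and a single state, both initial and final, and choose $\ell$ freely. The network has $O(\ell^3)$ states. By Lemma~\ref{lem:reduction} it fails exactly when $k>\sum_{i\le\ell}\capa(r_i)$, and this sum exceeds $h_{\ell-1}\ge2^{2^{\ell-2}}$.

For the upper bound of item~1, let $\mathcal D_b$ be the set of configurations that mark a state of output $1-b$. An input $A$ with $\varphi(A)=b$ is a failure exactly when it lies in
\[
\pre\Big(\,\overline{\pre\big(\,\overline{\pre(\mathcal D_b)}\,\big)}\,\Big).
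\]
Complementation preserves thresholds, so by Lemma~\ref{lem:upper} this set has threshold $n^3\Delta$. If the protocol is incorrect, it therefore fails on an input with at most $\max(n^3\Delta,|\kappa|)$ agents in each state, where $\kappa$ is a threshold of $\varphi$. Configurations of this size have exponential length, and Savitch's theorem gives an \EXPSPACE\ algorithm. \qed
\end{proof}

\section{Conclusion}

For IO nets, one extra token per place suffices to preserve both reachability between intervals of markings and the support of a bottom component, and both bounds are attained. This gives linear witnesses for the cube problems and for correctness. For reconfigurable broadcast networks, witnesses can be doubly exponential, and correctness and almost-sure coverability are \EXPSPACE-complete. The ability of agents to imitate each other is therefore not enough to obtain the \PSPACE\ bounds of~\cite{ERW19}.

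Two constants remain undetermined. The cut-off for well-specification lies between $n$ and $2n$ (Remark~\ref{rem:ws}). For predicates with larger thresholds, we have not shown that the bound $\mu(\kappa)$ of Theorem~\ref{thm:main} is attained.

\end{document}
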